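\documentclass[reqno,12pt]{amsart}
\usepackage{a4wide,mathtools,amssymb,amsthm,enumerate,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Leb}{\mathcal{L}}
\newcommand{\Hau}{\mathcal{H}}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\tr}{\mathrm{tr}}
\renewcommand{\d}{\,\mathrm{d}}

\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}{Question}
\numberwithin{equation}{section}

\begin{document}
\title[On the dimension of $CD(K,N)$-spaces]{On the dimension of essentially non-branching $CD(K,N)$-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a single $n$-dimensional open set controls the dimension of a whole essentially non-branching $CD(K,N)$-space. The open set may be a piece of a Finsler manifold or of an $RCD$-space, and nothing further is assumed about its complement. We show that contraction along geodesics from this set towards almost any point of the space has a Jacobian asymptotic to a positive multiple of $\tau^n$, where $\tau$ is the contraction ratio. Consequently, the reference measure is concentrated on a set of $\sigma$-finite $\Hau^n$-measure, every Cheeger chart has dimension at most $n$, and every other Finsler, normed or $RCD$ piece has dimension exactly $n$. As a special case we obtain a new proof of the Bru\`e--Semola theorem on the constancy of dimension.
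\end{abstract}
\maketitle

\section{Introduction}
A lower bound on Ricci curvature ties together the infinitesimal geometry at distant points. A basic instance is the constancy of dimension, proven for Ricci limit spaces by Colding and Naber \cite{CN} and for $RCD(K,N)$-spaces by Bru\`e and Semola \cite{BS}; see also \cite{Deng,Ren}. These proofs use the linear heat flow and second order calculus all along the way between the points being compared. Such tools are not available in the $CD(K,N)$-spaces of Sturm \cite{Sturm} and of Lott and Villani \cite{LV}, and there the statement is in fact false: Magnabosco \cite{Mag} constructed a $CD(0,N)$-space in which an interval is attached to a two-dimensional region. His space is highly branching. It is therefore natural to ask about essentially non-branching spaces \cite{RS}, the setting of most of the theory.

In this paper we show that in an essentially non-branching $CD(K,N)$-space one good $n$-dimensional open set, either Finsler or $RCD$, determines the rate of geodesic contraction at almost every point of the space (Theorem \ref{main}). This rate is a pointwise version of the geodesic dimension of \cite{ABR,Rizzi}. It follows that the space is at most $n$-dimensional outside a null set, and that all its good open sets have the same dimension (Corollaries \ref{cordim} and \ref{corconst}).

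The closest earlier result is due to Schultz \cite{Schultz}. Extending work of Honda \cite{Honda} and of Kitabeppu and Lakzian \cite{KL}, he proved that such a space is a one-dimensional manifold as soon as one of its open sets is an interval. His argument uses the fact that an interval is a bottleneck which forces geodesics to branch. For $n\ge2$ there is no bottleneck, and non-branching only says that the contraction is injective almost everywhere, which by itself does not preserve dimension. The recent structure results \cite{MMR,SLi} for general $CD(K,N)$- and $MCP(K,N)$-spaces go in a different direction: they assume density bounds with a fixed exponent at almost every point, whereas we derive such a bound.

Heuristically, the proof replaces Jacobi fields by Hessians in a parameter. We perturb a Kantorovich potential by $\alpha\cdot\Theta$, where $\Theta$ is a chart of the good set and $\alpha\in\R^n$. The Hopf--Lax evolution of the perturbed potential is concave in $\alpha$, however irregular the space is. Alexandrov's theorem thus attaches a curve $S_t$ of symmetric $n\times n$ matrices to almost every geodesic of the family. The Jacobian of the contraction towards $\gamma_t$ turns out to be $\det(S_s-S_t)$, up to a positive continuous factor. Applied to rank-one modifications of the transport, the $CD(K,N)$-condition prevents the derivative of $S_t$ from losing rank.

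Several ingredients have precedents. Jacobians of optimal maps were computed from Alexandrov's theorem in \cite{CMS}. Linear perturbations go back to Jensen \cite{Jensen}, and the computation in Lemma \ref{pairs} follows the pattern of the Kac--Rice formula. That the $CD$-condition excludes an excessive contraction rate is the idea behind Juillet's theorem on sub-Riemannian manifolds \cite{Juillet}.

We do not settle the rectifiability problem for these spaces. We need one good open set, and outside the good sets our bound on the Hausdorff and Cheeger dimensions is an upper bound only; see Question \ref{question}.

\section{Preliminaries}
Throughout, $(X,d,\m)$ is an essentially non-branching $CD(K,N)$-space with $1<N<\infty$, with more than one point and with $\mathrm{spt}\,\m=X$. Such a space is proper and geodesic, and $\m$ is finite on bounded sets and has no atoms \cite{Sturm}. We may assume that $K\le0$. We write $c\coloneqq d^2/2$. Geodesics are minimising, have constant speed, and are parametrised on $[0,1]$. Subsets of $\R^k$, of $X$ and of their products carry the measures $\Leb^k$, $\m$ and their products.

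\subsection{Optimal mass transportation}
We recall the facts about optimal geodesic plans on which the paper is based. All plans below have bounded support.

\begin{theorem}[{\cite[Theorem 1.1]{CMon}, \cite[Proposition 9.1]{CMil}, \cite[Proposition 2.7]{ZLi}}]\label{OT}
Let $\mu_0\ll\m$ and $\mu_1$ be probability measures with bounded supports. There is a unique optimal geodesic plan $\pi$ from $\mu_0$ to $\mu_1$, and it is induced by a map. For $t<1$ its marginal at time $t$ has a density $\varrho_t$, and
\[\|\varrho_t\|_\infty\le\Lambda(1-t)^{-N}\|\varrho_0\|_\infty,\]
where $\Lambda$ depends only on $K$, $N$ and the diameter of the union of the supports. If also $\mu_1=\varrho_1\m$, then for each $t\in(0,1)$ and $\pi$-almost every $\gamma$,
\begin{equation}\label{CD}
\log\varrho_t(\gamma_t)\le(1-t)\log\varrho_0(\gamma_0)+t\log\varrho_1(\gamma_1)-Kt(1-t)c(\gamma_0,\gamma_1).
\end{equation}
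\end{theorem}

The cited propositions give the stronger inequality for $\varrho_t^{-1/N}$ with the distortion coefficients $\tau_{K,N}^{(t)}$. It implies \eqref{CD} by the concavity of the logarithm and the estimate $N\log(\tau^{(t)}_{K,N}(\vartheta)/t)\ge K\vartheta^2(1-t^2)/6$.

Let $f\colon X\to\R$ be continuous and bounded from below. We call a geodesic $\gamma$ \emph{$f$-minimal} if $\gamma_0$ minimises $f+c(\cdot,\gamma_1)$. The endpoints of such geodesics form a $c$-cyclically monotone set, so any plan concentrated on them is optimal. Almost every $y\in X$ is the final point of exactly one $f$-minimal geodesic. Indeed, otherwise we could measurably select two of them for every $y$ in a bounded set of positive measure. The average of the two selections, run backwards, would be an optimal plan from an absolutely continuous measure that is not induced by a map.

\subsection{Jacobians of measurable maps}
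A Borel map $F\colon(A,\mu)\to(B,\nu)$ between $\sigma$-finite standard Borel spaces will be called \emph{admissible} if it is injective outside a null set and preimages of null sets are null. By the Radon--Nikodym theorem there is then an almost everywhere unique function $J_F\colon A\to(0,\infty)$, the \emph{Jacobian}, such that after removing a null set from $A$,
\[\nu(F(A'))=\int_{A'}J_F\d\mu\qquad\text{for every Borel set }A'\subset A.\]
We always remove this null set, and admissible maps are then injective and preserve null sets in both directions. Compositions of admissible maps are admissible, and their Jacobians multiply. Injectivity outside a null set means that the disintegration with respect to $F$ consists of Dirac masses. Hence a Borel map $(p,x)\mapsto(p,F_p(x))$ is admissible for product measures if and only if almost every $F_p$ is, and the Jacobians agree.

By Theorem \ref{OT}, for every $y$ and almost every $x$ there is a unique geodesic from $x$ to $y$. For $\tau\in(0,1]$, let $Z_\tau(x,y)$ be its point at distance $\tau d(x,y)$ from $y$. The map $Z_\tau(\cdot,y)$ is admissible: the intermediate measure is absolutely continuous, and the plan from it back to the initial measure is induced by a map. We denote by
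\[J_\tau(x,y)\]
the Jacobian of $(x,y)\mapsto(Z_\tau(x,y),y)$. For example, $J_\tau=\tau^n$ in $\R^n$.

\begin{lemma}\label{return}
Let $E\subset X\times X$ be a Borel set of positive measure. For all $\tau$ close to $1$, the set of $(x,y)\in E$ with $(Z_\tau(x,y),y)\in E$ has positive measure.
\end{lemma}
\begin{proof}
We may take $E$ compact. Write $E^y\coloneqq\{x:(x,y)\in E\}$. For $\tau\ge\frac12$ the images of $\m|_{E^y}$ under $Z_\tau(\cdot,y)$ have uniformly bounded densities. They are concentrated on neighbourhoods of $E^y$ which shrink to $E^y$ as $\tau\to1$, so their mass outside $E^y$ tends to zero. Now integrate in $y$.
\end{proof}

We use Alexandrov's theorem in the following form \cite[Theorem 14.25]{Villani}. A concave function $u\colon\R^n\to\R$ is \emph{twice differentiable} at almost every $\alpha$: it has a second order Taylor expansion at $\alpha$, and
\begin{equation}\label{Alex}
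\sup_{p\in\partial u(\beta)}|p-\nabla u(\alpha)-D^2u(\alpha)(\beta-\alpha)|=o(|\beta-\alpha|),
\end{equation}
where $\partial u$ is the superdifferential. The set of such $\alpha$ is a countable union of Borel sets on which $\nabla u$ is Lipschitz, so the area formula applies to $\nabla u$ there.

\subsection{$RCD$-spaces}\label{RCDsec}
Let $(Y,d,\m)$ be an $RCD(K',N')$-space with full support, $K'\le0$ and $N'<\infty$. Let $\mathcal R_n$ be the set of points whose only tangent is the Euclidean space $\R^n$. We need three standard facts.

First, the sets $\mathcal R_n$ cover almost all of $Y$, and $\m|_{\mathcal R_n}\ll\Hau^n$. Moreover, almost all of $\mathcal R_n$ is covered by countably many compact sets $C$ of the following kind. On a ball containing $C$ there is a Lipschitz harmonic map $\Theta$ into $\R^n$ which is biLipschitz on $C$, and whose Gram matrix $\Gamma\coloneqq(\nabla\Theta_i\cdot\nabla\Theta_j)_{ij}$ is positive definite almost everywhere on $C$. These are the splitting charts of \cite{BPS}; see also \cite{MN}. For any two concentric balls there is a Lipschitz cut-off function with bounded Laplacian \cite{MN}.

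Second, let $P_s$ be the heat flow on bounded continuous functions and $H_s$ its dual on measures. The curve $H_s\mu$ is $W_2$-continuous for $s\geq0$, the entropy is lower semicontinuous, and if $\Ent(\nu)<\infty$, then \cite{AGS,AGMR}
\begin{equation}\label{EVI}
\tfrac12W_2^2(H_s\mu,\nu)-\tfrac12W_2^2(\mu,\nu)\le\int_0^s\Big(\Ent(\nu)-\Ent(H_r\mu)-\tfrac{K'}2W_2^2(H_r\mu,\nu)\Big)\d r.
\end{equation}

Third, let $\hat c\coloneqq\min\{c,b\}$ for some $b>0$. By Laplacian comparison \cite{GigliMem}, the distributional Laplacian of $\hat c(a,\cdot)$ is bounded from above by a constant $\Lambda_0$ independent of $a$. Hence
\begin{equation}\label{Lap}
P_s\hat c(a,\cdot)\le\hat c(a,\cdot)+\Lambda_0s.
\end{equation}

The next lemma is an entropic form of the Alexandrov--Bakelman--Pucci estimates in \cite{MS,GigliHarm,Han}.

\begin{lemma}\label{ABP}
Let $\psi,\phi\colon Y\to\R$ be bounded and continuous. Suppose that $P_s\psi\le\psi+\Lambda s$ for all $s>0$, and that $\phi\in D(\Delta)$ with $\Delta\phi\in L^\infty$. Let $t>0$, and let $\mu,\nu$ be the marginals of a boundedly supported probability measure concentrated on pairs $(x,z)$ for which $x$ minimises $\psi+\phi+c(\cdot,z)/t$. If $\Ent(\nu)<\infty$, then $\mu\ll\m$ and
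\[\Ent(\mu)\le\Ent(\nu)+t\Lambda+t\int\Delta\phi\d\mu-\tfrac{K'}2W_2^2(\mu,\nu).\]
\end{lemma}
\begin{proof}
Put $g\coloneqq\psi+\phi$ and $\tilde g(z)\coloneqq\min(g+c(\cdot,z)/t)$. Then
\[\tfrac12W_2^2(H_s\mu,\nu)\ge t\int\tilde g\d\nu-t\int P_sg\d\mu,\]
with equality for $s=0$. Insert this in \eqref{EVI}, divide by $s$ and let $s\to0$. We get
\[\Ent(\mu)\le\Ent(\nu)+t\Lambda+t\limsup_{s\to0}\int\frac{P_s\phi-\phi}s\d\mu-\tfrac{K'}2W_2^2(\mu,\nu).\]
The integrand is continuous, and so it is bounded everywhere by $\|\Delta\phi\|_\infty$. Thus $\Ent(\mu)<\infty$ and $\mu\ll\m$. Since the integrand converges to $\Delta\phi$ in $L^2(\m)$, the claim follows.
\end{proof}

\section{The dimension of essentially non-branching spaces}
Our aim is a counterpart in every dimension of the following result.

\begin{theorem*}[{\cite[Corollary 3.2]{Schultz}}]
If an essentially non-branching $MCP(K,N)$-space has an open ball isometric to an open interval, then it is a one-dimensional manifold with possibly empty boundary.
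\end{theorem*}

We call a set $R\subset X$ of positive measure an \emph{$n$-dimensional piece} if one of the following holds.
\begin{itemize}
\item[(F)] $R$ is open and isometric to an open subset of an $n$-dimensional reversible Finsler manifold, whose norm is smooth off the zero section and strongly convex. Nothing is assumed about $\m|_R$.
\item[(R)] There is a measure preserving isometry from an open set $U\subset X$ onto an open subset of a finite-dimensional $RCD$-space $Y$, and $R$ is the preimage of $\mathcal R_n$.
\end{itemize}

\begin{theorem}\label{main}
Let $(X,d,\m)$ be an essentially non-branching $CD(K,N)$-space, and let $R\subset X$ be an $n$-dimensional piece. Then for almost every $(x,y)\in R\times X$ the limit
\begin{equation}\label{limit}
\lim_{\Q\ni\tau\downarrow0}\frac{J_\tau(x,y)}{\tau^n}
\end{equation}
exists and belongs to $(0,\infty)$.
\end{theorem}

The centre $y$ of the contraction ranges over the whole space, so \eqref{limit} describes the infinitesimal geometry far from $R$. We use rational $\tau$ because each $J_\tau$ is defined only almost everywhere.

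\begin{corollary}\label{cordim}
Suppose that an essentially non-branching $CD(K,N)$-space $(X,d,\m)$ has an $n$-dimensional piece. Then
\[\liminf_{r\to0}\frac{\m(B(y,r))}{r^n}>0\qquad\text{for almost every }y\in X,\]
and $\m$ is concentrated on a set of $\sigma$-finite $\Hau^n$-measure. Every Cheeger chart of positive measure has dimension at most $n$, and those of dimension $n$ are $n$-rectifiable up to an $\m$-null set.
\end{corollary}

\begin{corollary}\label{corconst}
Suppose that an essentially non-branching $CD(K,N)$-space has an $n$-dimensional piece. If it also has a $k$-dimensional piece, or a non-empty open set isometric to an open subset of $\R^k$ with an arbitrary norm, then $k=n$.
\end{corollary}

Since $RCD$-spaces are essentially non-branching \cite{RS}, Corollary \ref{corconst} contains the theorem of Bru\`e and Semola, which we do not use. Corollary \ref{cordim} is false without the non-branching assumption, by \cite{Mag}. We leave the following open.

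\begin{question}\label{question}
Under the assumptions of Corollary \ref{cordim}, can a Cheeger chart of positive measure have dimension less than $n$? If not, almost all of $X$ is $n$-rectifiable.
\end{question}

The proof of Theorem \ref{main} has two parts. We first show that \eqref{limit} holds along suitable families of geodesics (Proposition \ref{familyprop}). We then construct such families starting from a piece (Proposition \ref{exist}).

Let $\psi\colon X\to\R$ be continuous and bounded from below, and let $\Theta\colon X\to\R^n$ be continuous and bounded. For $\alpha\in\R^n$ and $t\in(0,1]$ set
\[f_\alpha\coloneqq\psi+\alpha\cdot\Theta,\qquad u_0(\alpha,z)\coloneqq f_\alpha(z),\qquad u_t(\alpha,z)\coloneqq\min_{x\in X}\Big(f_\alpha(x)+\frac{c(x,z)}t\Big).\]
Each $u_t$ is continuous, and concave in $\alpha$. All its derivatives will be taken in $\alpha$. By the triangle inequality,
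\begin{equation}\label{HL}
u_t(\beta,y)\le u_s(\beta,z)+\frac{c(z,y)}{t-s}\qquad\text{for }0\le s<t\le1.
\end{equation}
If $\gamma$ is $f_\alpha$-minimal, then equality holds for $(\beta,z,y)=(\alpha,\gamma_s,\gamma_t)$. In particular, $\Theta(\gamma_0)$ is a supergradient of $u_t(\cdot,\gamma_t)$ at $\alpha$. We write $\gamma^{\alpha,y}$ for the $f_\alpha$-minimal geodesic ending at $y$, which is unique for almost every $(\alpha,y)$.

\begin{definition}
Let $G\subset\R^n\times X$ be a bounded Borel set of positive measure, with sections $G_\alpha\subset X$. We call $(\psi,\Theta,G)$ a \emph{transport family} if
\begin{itemize}
\item[(T1)] for almost every $\alpha$, the image of $\m|_{G_\alpha}$ under $y\mapsto\gamma_0^{\alpha,y}$ is absolutely continuous;
\item[(T2)] there is a Borel set $C\subset X$ such that $\Theta\colon C\to\R^n$ is admissible and $\gamma_0^{\alpha,y}\in C$ for almost every $(\alpha,y)\in G$.
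\end{itemize}
\end{definition}

For a transport family, Theorem \ref{OT} and (T1) show that $(\alpha,y)\mapsto(\alpha,\gamma_t^{\alpha,y})$ is admissible on $G$ for every $t\in[0,1]$. By (T2), so is $(\alpha,y)\mapsto(\alpha,\Theta(\gamma_0^{\alpha,y}))$. We use its image $L\subset\R^{2n}$ to label the geodesics, and write $\gamma^\ell$, or just $\gamma$, for the one with label $\ell=(\alpha,\theta)$. The maps
\[\iota_t\colon L\to\R^n\times X,\qquad\iota_t(\ell)\coloneqq(\alpha,\gamma_t^\ell),\]
are admissible, and we denote their Jacobians by $j_t$.

By the theorems of Alexandrov and Fubini, we may remove a null set from $L$ so that $u_t(\cdot,\gamma_t^\ell)$ is twice differentiable at $\alpha$ for all $\ell\in L$ and all rational $t\in[0,1]$. Then $\nabla u_t(\alpha,\gamma_t^\ell)=\theta$, and we define
\[S_t(\ell)\coloneqq D^2u_t(\alpha,\gamma_t^\ell).\]
By \eqref{HL}, the function $u_s(\cdot,\gamma_s)-u_t(\cdot,\gamma_t)$ has a global minimum at $\alpha$ when $s<t$. Hence $0=S_0\ge S_s\ge S_t$. We call the family \emph{non-degenerate} if, for almost every $\ell$, the matrix $S_t(\ell)$ is negative definite for all sufficiently small rational $t>0$.

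The geodesics of a family can be assembled into optimal plans in many ways, one for each symmetric matrix $M$, and all the resulting Jacobians are explicit.

\begin{lemma}\label{jac}
Consider a transport family, a rational $T\in(0,1]$, a symmetric matrix $M$ and a closed ball $B\subset\R^n$. For $q\in\R^n$ put
\[p_q(\beta)\coloneqq\tfrac12M\beta\cdot\beta-q\cdot\beta,\qquad g_q\coloneqq\min_{\beta\in B}\big(f_\beta+p_q(\beta)\big).\]
Let $A_q$ be the set of $\alpha\in\operatorname{int}B$ such that $\ell\coloneqq(\alpha,q-M\alpha)$ belongs to $L$, $M+S_T(\ell)>0$, and $\alpha$ is the only minimiser of $u_T(\cdot,\gamma_T^\ell)+p_q$ in $B$. Then the following hold.
\begin{enumerate}[(i)]
\item If $\alpha\in A_q$, then $\gamma_0^\ell$ minimises $g_q+c(\cdot,\gamma_T^\ell)/T$.
\item For almost every $q$ and all rational $t\in[0,T]$, the map $A_q\ni\alpha\mapsto\gamma_t^\ell$ is admissible with Jacobian $j_t\det(M+S_t)$.
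\item If $(\alpha,\theta)\in L$ and $M+S_T(\alpha,\theta)>0$, then $\alpha\in A_{\theta+M\alpha}$ for every sufficiently small ball $B$ having $\alpha$ in its interior.
\end{enumerate}
\end{lemma}
\begin{proof}
Exchanging the two minimisations shows that the minimum in (i) equals
\[u_T(\alpha,\gamma_T)+p_q(\alpha)=f_\alpha(\gamma_0)+p_q(\alpha)+\frac{c(\gamma_0,\gamma_T)}T\ge g_q(\gamma_0)+\frac{c(\gamma_0,\gamma_T)}T.\]
This proves (i). Claim (iii) follows from the second order Taylor expansion.

For (ii), recall that $u_t(\cdot,\gamma_t)-u_T(\cdot,\gamma_T)$ is minimal at $\alpha$. Thus each $\alpha\in A_q$ is also the only minimiser of $u_t(\cdot,\gamma_t)+p_q$ in $B$, and $M+S_t>0$. In particular, $(q,\alpha)\mapsto(q,\gamma_t^\ell)$ is injective on the Borel set $\{(q,\alpha):\alpha\in A_q\}$. This map is the composition of
\[(q,\alpha)\mapsto(\alpha,q-M\alpha),\qquad\iota_t,\qquad(\alpha,z)\mapsto(\nabla u_t(\alpha,z)+M\alpha,z).\]
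The first map preserves measure, and the second has Jacobian $j_t$. The third is injective on the set in question. By the area formula for each fixed $z$, it is admissible there with Jacobian $\det(M+D^2u_t)$. Fixing $q$ gives (ii).
\end{proof}

\begin{lemma}\label{concave}
For almost every label $\ell$ of a transport family the following holds. If $T\in(0,1]$ is rational and $M$ is symmetric with $M+S_T(\ell)>0$, then
\[w_M(t)\coloneqq\log j_t(\ell)+\log\det(M+S_t(\ell))+Kc(\gamma_0^\ell,\gamma_1^\ell)t^2\]
is concave on $[0,T]\cap\Q$.
\end{lemma}
\begin{proof}
Fix $T,M,B$ as in Lemma \ref{jac}, and rational times $0\le t_1<t_2<t_3\le T$. Let $q$ satisfy (ii) and $\Leb^n(A_q)>0$. By (i), the normalised Lebesgue measure on $A_q$ defines an optimal plan on the time interval $[0,T]$, and hence on $[t_1,t_3]$. By (ii), its density at time $t_i$ and at the point $\gamma_{t_i}$ is
\[\big(\Leb^n(A_q)\,j_{t_i}\det(M+S_{t_i})\big)^{-1}.\]
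For this plan, \eqref{CD} is exactly the concavity inequality for $w_M$ at $t_1,t_2,t_3$.

Let $M$ run through the rational symmetric matrices and $B$ through the balls with rational centre and radius. By (iii) and Fubini's theorem, the claim holds for almost every $\ell$ and all rational $M$. It extends to all $M$ by continuity.
\end{proof}

Varying $M$ now allows us to separate the matrix $S_t$ from the unknown scalar $j_t$. The next lemma is what carries the dimension along geodesics.

\begin{lemma}\label{rank}
For almost every label of a non-degenerate transport family, $t\mapsto\log j_t$ and $t\mapsto S_t$ extend from the rationals to locally Lipschitz functions on $(0,1)$. The left derivative of $S_t$ exists and is negative definite at every $t\in(0,1)$.
\end{lemma}
\begin{proof}
Fix a label for which Lemma \ref{concave} and non-degeneracy hold. Choose $M_1$ with $M_1+S_1>0$, and let $e\in\R^n\setminus\{0\}$. Put
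\[w\coloneqq w_{M_1},\qquad\eta(t)\coloneqq(M_1+S_t)^{-1}e\cdot e.\]
The function $\eta$ is positive and non-decreasing, and $\eta(t)>\eta(0)$ for $t>0$ by non-degeneracy. If $b>\eta(T)$, then $M\coloneqq M_1-b^{-1}e\otimes e$ satisfies $M+S_T>0$ and
\[\det(M+S_t)=\det(M_1+S_t)\,(1-\eta(t)/b).\]
A concave function on the rational points of an interval has a concave extension to the interval, locally Lipschitz in the interior. Taking $T=1$, we see that $w$ and $\eta$ extend to locally Lipschitz functions on $(0,1)$. Their right derivatives $w'$ and $v\coloneqq\eta'\ge0$ are right continuous, and have left limits equal to the left derivatives. For the extensions we have, for every rational $T\in(0,1]$,
\begin{equation}\label{rankone}
w+\log(b-\eta)\ \text{ is concave on }[0,T]\text{ whenever }b>\eta(T).
\end{equation}

We first check that $\eta$ is continuous at $0$. A concave function cannot jump down at its left endpoint. So for all $b>\eta(0+)$, \eqref{rankone} gives
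\[\log\frac{b-\eta(0)}{b-\eta(0+)}\le w(0+)-w(0)<\infty.\]
Letting $b\downarrow\eta(0+)$ yields $\eta(0+)=\eta(0)$. Consequently, $v$ is positive at some arbitrarily small times.

Next, let $0<s<t<1$ and $\kappa>0$. Apply \eqref{rankone} with $b=\eta(t)+\kappa$ and $T$ slightly larger than $t$. We obtain
\[w'(t)-\frac{v(t)}\kappa\le w'(s)-\frac{v(s)}{\kappa+\eta(t)-\eta(s)},\]
and therefore
\begin{equation}\label{key}
v(s)-v(t)\le v(s)\frac{\eta(t)-\eta(s)}\kappa+\kappa\big(w'(s)-w'(t)\big).
\end{equation}
Letting $s\uparrow t$ and then $\kappa\downarrow0$ shows that $v(t-)\le v(t)$.

Suppose that $v(t_*-)=0$ for some $t_*\in(0,1)$. Choose $s_0<t_*$ with $v(s_0)>0$, and for $i\ge1$ set
\[s_i\coloneqq\sup\{s\in[s_0,t_*):v(s)\ge2^{-i}v(s_0)\}<t_*.\]
Since $v$ is right continuous and has no downward jumps, $v(s_i)=2^{-i}v(s_0)$. Thus $\delta_i\coloneqq s_{i+1}-s_i>0$. Moreover $v\le v(s_i)$ on $[s_i,t_*)$, so $\eta(s_{i+1})-\eta(s_i)\le v(s_i)\delta_i$. Using \eqref{key} with $s=s_i$, $t=s_{i+1}$ and $\kappa=4v(s_i)\delta_i$, we get
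\[\frac12\le\frac14+4\delta_i\big(w'(s_0)-w'(t_*)\big).\]
This is impossible, since $\delta_i\to0$.

Hence the left derivative of $\eta$ is positive throughout $(0,1)$, for every $e\neq0$. By polarisation, $(M_1+S_t)^{-1}$ is locally Lipschitz and has a positive definite left derivative. This gives the claims about $S_t$. The claim about $j_t$ follows from the definition of $w$.
\end{proof}

In particular, $S_s>S_t$ whenever $s<t$. We now identify $\det(S_s-S_t)$ geometrically.

\begin{lemma}\label{pairs}
For a non-degenerate transport family and rational $0\le s<t\le1$, the map
\[\Pi_{s,t}\colon L\to X\times X,\qquad\Pi_{s,t}(\ell)\coloneqq(\gamma_s^\ell,\gamma_t^\ell),\]
is admissible with Jacobian $j_sj_t\det(S_s-S_t)$.
\end{lemma}
\begin{proof}
It suffices to prove the claim assuming that $\Pi\coloneqq\Pi_{s,t}$ is injective outside a null set. Indeed, $\Pi_{0,t}$ has this property: $\gamma_0$ determines $\theta$, and since $S_t<0$, the point $\alpha$ is the only maximiser of the concave function $\beta\mapsto u_t(\beta,\gamma_t)-\theta\cdot\beta$. Once $\Pi_{0,t}$ is known to be admissible, so is $\Pi_{s,t}$, because
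\begin{equation}\label{compose}
\Pi_{s,t}(\ell)=\big(Z_{1-s/t}(\gamma_0,\gamma_t),\gamma_t\big).
\end{equation}

By the theorems of Lusin and Egorov, almost all of $L$ is covered by countably many compact sets $L'$ with the following properties. The map $\Pi$ is injective on $L'$; the maps $\gamma^\ell,j_s,j_t,S_s,S_t$ are continuous on $L'$, with $S_s>S_t$; and \eqref{Alex} holds for $u_s(\cdot,\gamma_s^\ell)$ and $u_t(\cdot,\gamma_t^\ell)$ uniformly in $\ell\in L'$. These properties pass to compact subsets. Fix any compact $L'$ having them.

For $z,y\in X$ consider the compact set
\[A_{z,y}\coloneqq\{\alpha:(\alpha,z)\in\iota_s(L'),\ (\alpha,y)\in\iota_t(L')\}\]
and the map $\Phi\coloneqq\nabla u_s(\cdot,z)-\nabla u_t(\cdot,y)$ on it. Both $\Phi$ and its derivative $D\Phi=D^2u_s(\cdot,z)-D^2u_t(\cdot,y)$ are continuous on $A_{z,y}$. With $B_\varepsilon\coloneqq B(0,\varepsilon)\subset\R^n$, define
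\[I_\varepsilon(z,y)\coloneqq\frac1{\Leb^n(B_\varepsilon)}\int_{A_{z,y}\cap\{|\Phi|<\varepsilon\}}|\det D\Phi|\d\alpha.\]
Write $\ell+q\coloneqq(\alpha,\theta+q)$. Changing variables by $\iota_s$ and $\iota_t$ for fixed $\alpha$, we find that $\int I_\varepsilon\d(\m\otimes\m)$ is the average over $q\in B_\varepsilon$ of
\[\int_{L'\cap(L'-q)}j_s(\ell+q)\,j_t(\ell)\,\big|\det\big(S_s(\ell+q)-S_t(\ell)\big)\big|\d\ell.\]
By uniform continuity on $L'$ and the continuity of translations in $L^1$,
\begin{equation}\label{KR}
\lim_{\varepsilon\to0}\int I_\varepsilon\d(\m\otimes\m)=\int_{L'}j_sj_t\det(S_s-S_t)\d\ell.
\end{equation}

We claim that for small $\varepsilon$ the map $\Phi$ is injective on $A_{z,y}\cap\{|\Phi|<\varepsilon\}$ for all $z,y$. Otherwise there are $z_i,y_i$ and $\alpha_i\ne\beta_i$ in $A_{z_i,y_i}$ with $\Phi(\alpha_i)=\Phi(\beta_i)\to0$. Along a subsequence, $\iota_s^{-1}(\alpha_i,z_i)$ and $\iota_t^{-1}(\alpha_i,y_i)$ converge to the same $\ell\in L'$. Likewise, the two labels associated with $\beta_i$ converge to some $\ell'\in L'$. Then $\Pi(\ell)=\lim(z_i,y_i)=\Pi(\ell')$, so $\ell=\ell'$ and $\beta_i-\alpha_i\to0$. The uniform form of \eqref{Alex} gives
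\[0=\Phi(\beta_i)-\Phi(\alpha_i)=\big(S_s(\ell)-S_t(\ell)\big)(\beta_i-\alpha_i)+o(|\beta_i-\alpha_i|),\]
which contradicts $S_s(\ell)>S_t(\ell)$. By the claim and the area formula, $I_\varepsilon\le1$ for small $\varepsilon$. Also, $I_\varepsilon$ vanishes outside a fixed compact set.

If $(z,y)\notin\Pi(L')$, then $\Phi$ has no zero on $A_{z,y}$, and $I_\varepsilon(z,y)=0$ for small $\varepsilon$. Let $L''$ be the set of $\ell=(\alpha,\theta)\in L'$ for which $\alpha$ is a density point of $A_{\gamma_s,\gamma_t}$. It has full measure in $L'$, by the Lebesgue density theorem in the sections of $\iota_s(L')$ and $\iota_t(L')$ and the admissibility of $\iota_s$ and $\iota_t$. For $\ell\in L''$ and $(z,y)=\Pi(\ell)$, we have $\Phi(\alpha)=0$, and $D\Phi(\alpha)$ is invertible. So the domain of integration in $I_\varepsilon(z,y)$ contains the intersection of $A_{z,y}$ with the ellipsoid $\alpha+D\Phi(\alpha)^{-1}B_{(1-o(1))\varepsilon}$. It follows that $I_\varepsilon(z,y)\to1$. Hence \eqref{KR} yields
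\[(\m\otimes\m)(\Pi(L''))\le\int_{L'}j_sj_t\det(S_s-S_t)\d\ell\le(\m\otimes\m)(\Pi(L')).\]
The second inequality, for all $L'$, shows that preimages of null sets are null. Thus $\Pi$ is admissible. After removing a null set from $L$, both outer terms equal $\int_{L'}J_\Pi\d\ell$, which identifies the Jacobian.
\end{proof}

\begin{proposition}\label{familyprop}
Consider a non-degenerate transport family and a rational $t\in(0,1)$. For almost every $\ell\in L$, the limit \eqref{limit} exists at $(x,y)=(\gamma_0^\ell,\gamma_t^\ell)$ and belongs to $(0,\infty)$.
\end{proposition}
\begin{proof}
Let $\tau\in(0,1)$ be rational and $s\coloneqq(1-\tau)t$. By \eqref{compose} and Lemma \ref{pairs}, for almost every $\ell$,
\[\frac{J_\tau(\gamma_0,\gamma_t)}{\tau^n}=\frac{t^nj_s}{j_0\det(-S_t)}\det\Big(\frac{S_s-S_t}{t-s}\Big).\]
By Lemma \ref{rank}, this has a positive and finite limit as $s\uparrow t$.
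\end{proof}

So far the piece $R$ has played no role. We now use it to construct non-degenerate families. In the Finsler case we first identify the measure; compare \cite{CMrigid}.

\begin{lemma}\label{measure}
Let $V\subset X$ be open and isometric to an open subset of a Finsler manifold as in \textup{(F)}, or of an $n$-dimensional normed space. Then $\m$ and $\Leb^n$ have the same null sets in $V$.
\end{lemma}
\begin{proof}
On a small ball $W\subset V$, let $Z\colon W\times W\to W$ be the Finsler midpoint map, respectively $Z(x,y)=(x+y)/2$. In each variable it is a $C^1$ diffeomorphism onto its image. By Theorem \ref{OT}, the image of $\m|_W$ under $Z(\cdot,y)$ is absolutely continuous for every $y\in W$. Let $A\subset W$ be Borel.

If $\m(A)=0$, then by Fubini's theorem $\Leb^n(A\cap Z(x,W))=0$ for $\m$-almost every $x\in W$. These $x$ are dense, so the corresponding open sets $Z(x,W)$ cover $W$. Hence $\Leb^n(A)=0$.

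Suppose that $\Leb^n(A)=0$, and let $A_0$ be a Lebesgue null set carrying the singular part of $\m|_W$. For each $y$ we have $\m(Z(A,y)\setminus A_0)=0$, so $Z(x,y)\in A_0$ for $\m$-almost every $x\in A$. On the other hand, for each $x$ we have $Z(x,y)\notin A_0$ for $\Leb^n$-almost every $y$. By Fubini's theorem, $\m(A)=0$.
\end{proof}

\begin{proposition}\label{exist}
Let $R$ be an $n$-dimensional piece, and let $E\subset R\times X$ be compact and of positive measure. There is a non-degenerate transport family with $(\gamma_0^\ell,\gamma_1^\ell)\in E$ for almost every $\ell$.
\end{proposition}
\begin{proof}
The diagonal of $X\times X$ is null. After shrinking $E$, we may therefore assume that
\[E\subset C\times(X\setminus B(o,10r)),\qquad C\subset B(o,r)\text{ compact},\]
where $B(o,10r)$ is identified with a ball of the model space, and the following holds. In case (F), the ball is relatively compact in a convex normal coordinate neighbourhood, and $\Theta$ is a bounded continuous extension of its coordinates. In case (R), $C$ lies in one of the charts of Section \ref{RCDsec}, whose harmonic map is defined on $B(o,10r)$. Here $\Theta$ is that map multiplied by a cut-off function with bounded Laplacian, equal to $1$ on $B(o,2r)$ and supported in $B(o,9r)$. We regard $\Theta$ as a map on both $X$ and $Y$. In either case $\Theta|_C$ is admissible, by Lemma \ref{measure} or by $\m|_{\mathcal R_n}\ll\Hau^n$.

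By Lemma \ref{return}, there are $\tau\in(0,1)$ and a compact set $F\subset E$ of positive measure such that each $(a,y)\in F$ is joined by a unique geodesic and $(Z_\tau(a,y),y)\in E$. Put $\lambda\coloneqq\tau/(1-\tau)$. For $(a,y)\in F$ consider the function
\begin{equation}\label{action}
x\mapsto\lambda c(a,x)+\alpha\cdot\Theta(x)+c(x,y),
\end{equation}
and let $x_\alpha(a,y)$ be a minimiser, chosen as a Borel function of $(\alpha,a,y)$. For $\alpha=0$ the only minimiser is $Z_\tau(a,y)\in C$, whose distance from $a$ is at least $9(1-\tau)r$. By compactness, all minimisers converge to this point as $\alpha\to0$, uniformly on $F$.

Choose $\delta>0$ so that for $|\alpha|<\delta$ all minimisers lie in $B(o,2r)$, at distance at least $8(1-\tau)r$ from $a$. We will decrease $\delta$ when needed. Choose a rational $t_0\in(0,1)$ so that geodesics from these minimisers to $y$ stay in $B(o,3r)$ up to time $t_0$. Write $F_a\coloneqq\{y:(a,y)\in F\}$ and $F^y\coloneqq\{a:(a,y)\in F\}$. We will prove two statements.
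\begin{itemize}
\item[(a)] For each $a$ and $|\alpha|<\delta$, the image of $\m|_{F_a}$ under $x_\alpha(a,\cdot)$ is absolutely continuous.
\item[(b)] For each $y$, the images of $\m|_{F^y}$ under $x_\alpha(\cdot,y)$, $|\alpha|<\delta$, are uniformly absolutely continuous with respect to $\m$.
\end{itemize}

Assume them for the moment. The measures in (b) are concentrated on neighbourhoods of the compact set $E^y$ which shrink to $E^y$ as $\alpha\to0$. So their mass outside $E^y$ tends to zero. By dominated convergence and Fubini's theorem, there is a point $a$ for which
\[G\coloneqq\{(\alpha,y):|\alpha|<\delta,\ y\in F_a,\ (x_\alpha(a,y),y)\in E\}\]
has positive measure. Take $\psi\coloneqq\lambda c(a,\cdot)$. Then $\gamma_0^{\alpha,y}=x_\alpha(a,y)$ almost everywhere, and by (a), $(\psi,\Theta,G)$ is a transport family with endpoints in $E$. It remains to prove (a), (b) and the non-degeneracy of this family.

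\smallskip
\emph{The Finsler case.} Let $H(x,p)$ be one half of the squared dual norm, and regard $\exp_x$ as a map on covectors. Near the minimisers, $f_\alpha=\lambda c(a,\cdot)+\alpha\cdot\Theta$ is smooth with uniformly bounded second derivatives. For small $\delta$ its differential is bounded away from zero there. The first order condition shows that an $f_\alpha$-minimal geodesic ending in $F_a$ satisfies
\[\gamma_t=\Psi_t^\alpha(\gamma_0)\quad\text{for }t\le t_0,\qquad\text{where }\Psi_t^\alpha(x)\coloneqq\exp_x(t\,\mathrm df_\alpha(x)).\]
The smooth map $\Psi_{t_0}^\alpha$ sends null sets to null sets, and the distribution of $\gamma_{t_0}$ is absolutely continuous by Theorem \ref{OT}. Together with Lemma \ref{measure}, this gives (a).

For (b), fix $y$ and $\alpha$, and put $g\coloneqq\alpha\cdot\Theta+c(\cdot,y)$. Let $x=x_\alpha(a,y)$, and let $z$ be the point at time $t_0$ on a geodesic from $x$ to $y$. Up to additive constants, $g$ is touched at $x$ from below by $-\lambda c(a,\cdot)$ and from above by $\alpha\cdot\Theta+c(\cdot,z)/t_0$. Both $a$ and $z$ stay a definite distance away from $x$. Hence $g$ is differentiable at $x$, and in coordinates
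\[|g(x')-g(x)-\mathrm dg(x)(x'-x)|\le\Lambda|x'-x|^2\]
on a neighbourhood of $x$ of uniform size, with a uniform $\Lambda$. Compare these expansions at two nearby minimisers $x_1,x_2$ on the ball of radius $|x_1-x_2|$ about $x_1$. It follows that $\mathrm dg$ is uniformly Lipschitz on the set of minimisers. Thus $a=\exp_x(\lambda^{-1}\mathrm dg(x))$ is a Lipschitz function of $x$, uniformly in $\alpha$. With Lemma \ref{measure}, this proves (b).

Finally, fix a label $\ell=(\alpha,\theta)$. For small $t$ and for $\beta$ near $\alpha$, the map $\Psi_t^\beta$ is a diffeomorphism on a fixed neighbourhood of $\gamma_0$, depending smoothly on $(t,\beta)$. Any minimiser in the definition of $u_t(\beta,\gamma_t)$ is within $O(\sqrt t)$ of $\gamma_t$, and so it equals $(\Psi_t^\beta)^{-1}(\gamma_t)$. In the coordinates $\Theta$ we obtain
\[\nabla u_t(\beta,\gamma_t)=(\Psi_t^\beta)^{-1}(\gamma_t)=\gamma_t-t\,\partial_pH\big(\gamma_t,\mathrm d\psi(\gamma_t)+\beta\big)+O(t^2),\]
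and the expansion may be differentiated in $\beta$. Hence $S_t=-t\,\partial_p^2H(\gamma_0,\mathrm df_\alpha(\gamma_0))+O(t^2)$. By strong convexity this is negative definite for small $t$.

\smallskip
\emph{The $RCD$ case.} Require that $2\delta\|\Theta\|_\infty<\lambda r^2$. On $Y$, let $\hat c\coloneqq\min\{c,200r^2\}$, which agrees with $c$ for points of $B(o,10r)$. Suppose that $a\in B(o,r)$, $z\in\bar B(o,3r)$, and $\phi$ has oscillation at most $\lambda r^2$. Then for all $x\in Y\setminus B(o,10r)$,
\begin{equation}\label{transfer}
\lambda\hat c(a,x)+\phi(x)>\lambda c(a,o)+\phi(o),\qquad\hat c(x,z)>c(o,z).
\end{equation}
In each minimisation on $Y$ below, \eqref{transfer} shows that $o$ is a better competitor than any point outside $B(o,10r)$. Minimality therefore only has to be checked inside this ball, where $X$ and $Y$ agree.

For (a), we may assume that $\m(F_a)>0$. Along an $f_\alpha$-minimal geodesic ending in $F_a$, the point $\gamma_0$ minimises $\lambda\hat c(a,\cdot)+\alpha\cdot\Theta+c(\cdot,\gamma_{t_0})/t_0$ on $Y$. If $\gamma_1$ is uniformly distributed on $F_a$, then $\gamma_{t_0}$ has bounded density by Theorem \ref{OT}. So (a) follows from \eqref{Lap} and Lemma \ref{ABP}.

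For (b), assume that $\m(F^y)>0$, and define on $Y$
\[\psi_y(x)\coloneqq\min_{z\in\bar B(o,3r)}\Big(\frac{\hat c(x,z)}{t_0}+\frac{c(z,y)}{1-t_0}\Big),\]
where $c(z,y)$ is computed in $X$. On $B(o,10r)$ we have $\psi_y\ge c(\cdot,y)$, with equality at the minimisers of \eqref{action}. Hence $x_\alpha(a,y)$ minimises $\psi_y+\alpha\cdot\Theta+\lambda c(\cdot,a)$ on $Y$. Since $P_s$ preserves order and constants, \eqref{Lap} gives $P_s\psi_y\le\psi_y+\Lambda_0s/t_0$. Apply Lemma \ref{ABP} with $t=1/\lambda$ and with $\nu$ uniform on $F^y$. After normalisation, the measures in (b) have uniformly bounded entropy. As they are supported in a fixed ball, (b) follows.

For non-degeneracy, take a rational $T\in(0,t_0]$, a positive definite $M$ and a closed ball $B\subset B(0,\delta)$. In the notation of Lemma \ref{jac},
\[g_q=\psi+h(\Theta-q),\qquad h(\xi)\coloneqq\min_{\beta\in B}\big(\beta\cdot\xi+\tfrac12M\beta\cdot\beta\big).\]
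The function $h$ is $\delta$-Lipschitz and has a Lipschitz gradient. It equals $-\frac12M^{-1}\xi\cdot\xi$ on the open set $-M(\operatorname{int}B)$, which contains $\Theta(\gamma_0)-q=-M\alpha$ whenever $\alpha\in A_q$. Put $\phi\coloneqq h(\Theta-q)-h(-q)$. Its oscillation is at most $\lambda r^2$. By the chain rule for mollifications of $h$, it belongs to $D(\Delta)$ and has bounded Laplacian. For almost every $q$ and almost every $\alpha\in A_q$,
\[\Delta\phi(\gamma_0)=\alpha\cdot\Delta\Theta(\gamma_0)-\tr\big(M^{-1}\Gamma(\gamma_0)\big).\]

By Lemma \ref{jac}(i) and \eqref{transfer}, $\gamma_0$ minimises $\lambda\hat c(a,\cdot)+\phi+c(\cdot,\gamma_T)/T$ on $Y$. We apply Lemma \ref{ABP} to the pairs $(\gamma_0,\gamma_T)$, with $\alpha$ uniformly distributed on any subset of $A_q$ of positive measure on which the logarithms of the Jacobians in Lemma \ref{jac}(ii) at times $0$ and $T$ are bounded. Then $\Ent(\mu)-\Ent(\nu)$ is the average over that subset of the left-hand side of \eqref{ABPpoint} below. Since the subset is arbitrary, we have almost everywhere on $A_q$
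\begin{equation}\label{ABPpoint}
\log\frac{j_T\det(M+S_T)}{j_0\det M}\le\Lambda-T\,\tr\big(M^{-1}\Gamma(\gamma_0)\big),
\end{equation}
where $\Lambda$ does not depend on $M$, $B$ or $q$.

As in Lemma \ref{concave}, it follows that for almost every $\ell$ the inequality \eqref{ABPpoint} holds for all $M>-S_T(\ell)$. For almost every $\ell$, the least eigenvalue $\sigma$ of $\Gamma(\gamma_0)$ is also positive. Suppose that $S_T(\ell)$ has a non-trivial kernel, and take $M=\varepsilon I-S_T(\ell)$. As $\varepsilon\to0$, the left-hand side of \eqref{ABPpoint} is at least $n\log\varepsilon-O(1)$, while the right-hand side is at most $\Lambda-T\sigma/\varepsilon$. This is a contradiction. Hence $S_T<0$ almost everywhere, for every rational $T\in(0,t_0]$.
\end{proof}

We can now prove the main theorem and its corollaries.

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that the conclusion fails at every point of a compact set $E\subset R\times X$ of positive measure. Take the family given by Proposition \ref{exist}. By Lemma \ref{pairs}, after removing a null set, $\Pi_{0,1}$ maps $L$ onto a subset $E'\subset E$ of positive measure, and it preserves null sets in both directions. Apply Lemma \ref{return} to $E'$ with the two coordinates exchanged. We find a rational $t\in(0,1)$ such that $(\gamma_0^\ell,\gamma_t^\ell)\in E$ for a set of labels of positive measure. This contradicts Proposition \ref{familyprop}.
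\end{proof}

\begin{proof}[Proof of Corollary \ref{cordim}]
Take a bounded Borel set $R'\subset R$ of positive measure in an $n$-dimensional piece $R$. If $R'\subset B(y,D)$, then
\[\frac{\m(B(y,\tau D))}{\tau^n}\ge\int_{R'}\frac{J_\tau(x,y)}{\tau^n}\d\m(x).\]
By Theorem \ref{main} and Fatou's lemma, the lower $n$-density is positive at almost every $y$. The $\sigma$-finiteness follows from the $5r$-covering theorem.

The space is locally doubling and supports a local Poincar\'e inequality \cite{Rajala}, so almost all of it is covered by Cheeger charts \cite{Cheeger}. If $(A,\varphi)$ is a chart of dimension $k$, then $\varphi_\#(\m|_A)\ll\Leb^k$ by \cite{DPMR}, and hence $\m|_A\ll\Hau^k$. If $\m(A)>0$, this forces $k\le n$. If $k=n$, the upper $n$-density is finite almost everywhere on $A$, because it is infinite only on an $\Hau^n$-null set. An $n$-dimensional Lipschitz differentiability space with positive lower and finite upper $n$-density almost everywhere is $n$-rectifiable \cite{BL}, and this applies to $A$.
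\end{proof}

\begin{proof}[Proof of Corollary \ref{corconst}]
On a $k$-dimensional piece we have $\m\ll\Hau^k$, by Lemma \ref{measure} or Section \ref{RCDsec}. Thus $k\le n$ by Corollary \ref{cordim}, and $k=n$ by symmetry.

Let now $V\subset X$ be open and isometric to an open subset of a normed space $\R^k$. By Lemma \ref{measure}, $\m|_V=f\Leb^k$ with $f>0$. Choose a Lebesgue point $y\in V$ of $f$ such that $f(y)>0$ and the conclusion of Theorem \ref{main} holds for almost every $x\in R'$, with $R'$ as above. Fix a rational $\tau_0>0$ so small that the points $z\coloneqq Z_{\tau_0}(x,y)$, $x\in R'$, lie in a ball about $y$ contained in $V$. For rational $\tau\in(0,1)$ and almost every $x\in R'$,
\[J_{\tau\tau_0}(x,y)=J_{\tau_0}(x,y)\,\tau^k\,\frac{f(y+\tau(z-y))}{f(z)}.\]
Along a sequence of rational $\tau\to0$, we have $f(y+\tau(z-y))\to f(y)$ for almost every $z$, and hence for almost every $x\in R'$. Comparison with \eqref{limit} gives $k=n$.
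\end{proof}

\end{document}
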